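\documentclass[11pt, a4paper]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{theorem}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\theoremstyle{change}

\newtheorem{thm}{Theorem.}
\newtheorem{lem}[thm]{Lemma.}
\newtheorem{cor}[thm]{Corollary.}

\newcommand{\proof}{\noindent\textbf{Proof. }}
\newcommand{\proofend}{\hfill $\Box$ \medskip}
\newcommand{\heading}[1]{\par\vspace{1cm}\centerline{\textbf{#1}}\nopagebreak\vspace{.5cm}\nopagebreak}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\textbf{\large Joint eigenvectors and Wold decompositions on the unit ball}}

\vspace{1cm}

\begin{center}
\parbox{12cm}{\small
Let $T$ be a commuting row contraction that is regular at the origin. Eschmeier and
Langend\"orfer showed that a single operator identity decides whether $T$ is the direct sum of a
spherical coisometry and a shift associated with the kernel $(1-\langle z,w\rangle)^{-m}$.
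We give a short, self-contained proof of this theorem. It rests on the observation that
$(1-\sum_i \lambda_i T_i)^{-m}$ maps the wandering subspace of $T$ into a joint eigenspace of $T^*$.
The shift part is then obtained by comparing Taylor coefficients. No analytic model and no
dilation theory are needed.
}
\end{center}

\heading{\S1 \, Introduction}

The {\it Wold decomposition} of an isometry $T$ comes from two facts about the space
$W = {\rm Ker}\,T^*$: the spaces $T^kW$ are mutually orthogonal, and their closed span reduces $T$.
Both are encoded in the statement that, for $y \in W$ and $|\lambda|<1$, the operator $T^*$ multiplies the
vector $(1-\lambda T)^{-1}y = \sum_k \lambda^k T^k y$ by $\lambda$. In this note we prove the
corresponding statement for the kernels $K_m(z,w) = (1-\langle z,w\rangle)^{-m}$ on the unit ball
$\mathbb B \subset \mathbb C^n$, and we deduce from it the decomposition theorem of Eschmeier and
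Langend\"orfer \cite{EL}. Throughout, $m \geq 1$ is a fixed integer.

Let $T \in L(H)^n$ be a commuting tuple on a complex Hilbert space. We regard $T$ also as a row operator
$H^n \rightarrow H$, with adjoint $T^*: H \rightarrow H^n$. The tuple is a {\it row contraction} if
$TT^* \leq 1_H$ and a {\it spherical coisometry} if $TT^* = 1_H$. Put
\[
\sigma_T(X) = \sum_{i=1}^n T_i X T_i^* \quad (X \in L(H)), \qquad
\Delta_T = \sum_{j=0}^{m-1} (-1)^j \binom{m}{j+1} \sigma_T^j(1_H).
\]
The main result of \cite{EL} (Theorem 10) concerns commuting row contractions that are regular at $z=0$, a notion
recalled in \S2. It states that such a tuple satisfies
\begin{equation} \label{identity}
(T^*T)^{-1} = (\oplus \Delta_T)|{\rm Im}\,T^*,
\end{equation}
the inverse being formed on ${\rm Im}\,T^*$, exactly when it is unitarily equivalent to the direct sum of a
spherical coisometry and the multiplication tuple $M_z$ on a vector-valued space $H_m(\mathbb B,\mathcal D)$
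with kernel $K_m 1_{\mathcal D}$.

The one-variable case goes back to Giselsson and Olofsson \cite{GO}, and the validity of (\ref{identity}) for $M_z$
on the ball is due to Eschmeier \cite{E}. Decompositions of the same form were found earlier
by Richter and Sundberg \cite{RS} for $m=1$, under an exactness condition on the Koszul complex, and by Chavan and
Kumari \cite{CK} for a class of row $m$-hypercontractions whose defect operator $(I-\sigma_T)^m(1_H)$ is a projection.
Wold-type theorems are also a subject of the thesis \cite{L} on unitarily invariant spaces. We know \cite{CK} and \cite{L}
only from their abstracts. The proof with which we compare ours is that of \cite{EL}, and we are not aware of a
shorter one.

That proof first builds an analytic model, in the manner of Shimorin \cite{Sh}, from the operator
$L = (T^*T)^{-1}T^*$. The components of $L$ are shown to commute. Their powers are then related to those
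of $T^*$ by two inductions, one for $M_z$ and one for $T$, linked by a multinomial identity.
The coisometric part is identified through the dilation theory of $m$-hypercontractions \cite{MV}, and the converse
for $M_z$ is quoted from \cite{E}.

We use none of these steps. If $T_i^*x = \lambda_i x$ for all $i$, then
\[
\big((I-\sigma_T)^m(1_H)\big)x = \Big(1_H - \sum_{i=1}^n \lambda_i T_i\Big)^m x.
\]
Under (\ref{identity}) the left-hand side is the projection of $x$ onto ${\rm Ker}\,T^*$, and by regularity
this projection can be prescribed. Solving for $x$ gives a power series whose coefficients exhibit the
shift and show that it is a direct summand. This is done in \S2. In \S3 the other summand is identified
by the fact that a bounded polynomial is constant, and the converse is checked on homogeneous polynomials.

Several ingredients are familiar. The study of a tuple through its joint eigenvectors is the method of
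Cowen and Douglas \cite{CD} and of Curto and Salinas \cite{CS}. For $T = M_z$, the operators $\sigma_T^j(1_H)$ are evaluated
on kernel functions in \cite{E}. The projection $Q$ in Lemma \ref{eigen} and the passage from (\ref{identity}) to
(\ref{defect}) below occur in \cite{EL}. The polynomial argument is standard for $m$-isometries \cite{AS,GR}.
What we add is Lemma \ref{eigen}, with its direct proof, as the starting point of the whole argument.

\heading{\S2 \, Joint eigenvectors}

Define positive numbers $a_k$ $(k \in \mathbb N)$ and $\rho(\alpha)$ $(\alpha \in \mathbb N^n)$ by
\[
(1-t)^{-m} = \sum_{k=0}^\infty a_k t^k, \qquad \rho(\alpha) = a_{|\alpha|} \frac{|\alpha|!}{\alpha!},
\]
so that $(1-t_1-\cdots-t_n)^{-m} = \sum_\alpha \rho(\alpha) t^\alpha$. For a Hilbert space $\mathcal D$, the
$\mathcal D$-valued polynomials form a dense subspace of $H_m(\mathbb B,\mathcal D)$, on which the inner product is given by
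\begin{equation} \label{gram}
\langle z^\alpha y, z^\beta y' \rangle = \delta_{\alpha\beta} \frac{\langle y,y' \rangle}{\rho(\alpha)}
\qquad (y,y' \in \mathcal D).
\end{equation}

For a commuting tuple $T \in L(H)^n$, let $P$ be the orthogonal projection onto the {\it wandering subspace}
$W = {\rm Ker}\,T^*$. As in \cite{EL}, the tuple is said to be {\it regular at} $z=0$ if, for all $z$ near
$0 \in \mathbb C^n$, the space
\[
R_z = \sum_{i=1}^n (T_i - z_i)H
\]
is closed and is an algebraic complement of $W$ in $H$.

In this case ${\rm Im}\,T = R_0$ is closed. Hence $T^*T$ is invertible on ${\rm Im}\,T^*$, and
$T(T^*T)^{-1}T^*$ is the orthogonal projection $1_H - P$ onto ${\rm Im}\,T$. If (\ref{identity}) holds, this
projection equals $\sigma_T(\Delta_T)$. By the binomial theorem $\sigma_T(\Delta_T) = 1_H - (I-\sigma_T)^m(1_H)$.
Thus (\ref{identity}) implies
\begin{equation} \label{defect}
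(I-\sigma_T)^m(1_H) = P.
\end{equation}
This is the only consequence of (\ref{identity}) that we shall use.

\begin{lem} \label{eigen}
Let $T \in L(H)^n$ be a commuting tuple, regular at $z=0$, for which {\rm (\ref{defect})} holds.
For $y \in W$ and all $\lambda$ near $0 \in \mathbb C^n$, the vector
\[
x(\lambda) = \Big(1_H - \sum_{i=1}^n \lambda_i T_i\Big)^{-m} y
= \sum_{\alpha \in \mathbb N^n} \rho(\alpha) \lambda^\alpha T^\alpha y
\]
satisfies $Px(\lambda) = y$ and $T_i^* x(\lambda) = \lambda_i x(\lambda)$ for $i = 1,\ldots,n$.
\end{lem}

\proof
Take $\lambda$ so small that $R_{\overline{\lambda}}$ is a closed complement of $W$ and
$\sum_i |\lambda_i|\,\|T_i\| < 1$. Put $A = \sum_i \lambda_i T_i$. Then $1_H - A$ is invertible, and the above
series converges absolutely to $(1_H - A)^{-m}y$.

The projection $Q$ onto $W$ along $R_{\overline{\lambda}}$ is bounded, since both spaces are closed.
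Taking adjoints in $QP = P$ and $Q(T_i - \overline{\lambda}_i) = 0$, we see that $x = Q^*y$ satisfies
$Px = y$ and $T_i^*x = \lambda_i x$ for all $i$. For every $X \in L(H)$, it follows that
\[
\big((I-\sigma_T)(X)\big)x = Xx - \sum_{i=1}^n \lambda_i T_i X x = (1_H - A)Xx.
\]
Applying this $m$ times and using (\ref{defect}), we get $y = Px = (1_H - A)^m x$. Hence $x = x(\lambda)$.
\proofend

The next result corresponds to Lemma 7 and Theorem 8 of \cite{EL}.

\begin{thm} \label{shift}
Let $T$ be as in Lemma \ref{eigen}. Then $H_1 = \bigvee_{\alpha \in \mathbb N^n} T^\alpha W$ reduces $T$, and
$T|H_1$ is unitarily equivalent to $M_z \in L(H_m(\mathbb B,W))^n$.
\end{thm}

\proof
Let $y,y' \in W$, and let $x(\lambda)$ be the vector associated with $y$ in Lemma \ref{eigen}. The coefficients of
$\lambda^\alpha$ in the equation $T_i^*x(\lambda) = \lambda_i x(\lambda)$ give
\[
\rho(\alpha)\, T_i^* T^\alpha y = \rho(\alpha - e_i)\, T^{\alpha - e_i} y,
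\]
with right-hand side zero if $\alpha_i = 0$. So the $T$-invariant space $H_1$ is invariant under each $T_i^*$ as well.
Similarly, the coefficients of $\lambda^\alpha$ in
\[
\langle x(\lambda), T^\beta y' \rangle = \lambda^\beta \langle x(\lambda), y' \rangle
= \lambda^\beta \langle y,y' \rangle
\]
give $\rho(\alpha) \langle T^\alpha y, T^\beta y' \rangle = \delta_{\alpha\beta} \langle y,y' \rangle$.
By (\ref{gram}), the assignment $T^\alpha y \mapsto z^\alpha y$ extends to a unitary operator
$U: H_1 \rightarrow H_m(\mathbb B,W)$. The relation $UT_i = M_{z_i}U$ holds on the vectors $T^\alpha y$ and hence on $H_1$.
\proofend

\heading{\S3 \, Wold decompositions}

If $T$ has closed range, then $T^*T$ maps ${\rm Im}\,T^*$ bijectively onto itself. Therefore (\ref{identity})
is equivalent to
\begin{equation} \label{poly}
(\oplus \Delta_T)\, T^*TT^* = T^*.
\end{equation}
This equation makes sense for every tuple, and it passes to direct sums and to unitarily equivalent tuples.
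The following lemma is known from \cite{E} and \cite{EL}. We include a direct verification.

\begin{lem} \label{models}
Equation {\rm (\ref{poly})} holds for every spherical coisometry and for every tuple $M_z \in L(H_m(\mathbb B,\mathcal D))^n$.
\end{lem}

\proof
If $TT^* = 1_H$, then $\sigma_T^j(1_H) = 1_H$ for all $j$. Hence $\Delta_T = 1_H$, and (\ref{poly}) follows.

Now let $T = M_z$ on $H = H_m(\mathbb B,\mathcal D)$. Write $\mathbb H_k \subset H$ for the space of homogeneous
polynomials of degree $k$, and set $a_k = 0$ for $k<0$. By (\ref{gram}), each $T_i^*$ vanishes on $\mathbb H_0$, and
\[
T_i^*(z^\alpha y) = \frac{a_{k-1}}{a_k}\, \frac{\alpha_i}{k}\, z^{\alpha - e_i} y
\qquad (|\alpha| = k \geq 1,\ y \in \mathcal D).
\]
Thus $T_i^*$ lowers the degree by one, and $TT^*$ acts on $\mathbb H_k$ as the scalar $a_{k-1}/a_k$.
Iterating, we obtain
\begin{equation} \label{diagonal}
\sigma_T^j(1_H)f = \frac{a_{k-j}}{a_k} f \qquad (f \in \mathbb H_k,\ j \geq 0).
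\end{equation}
The coefficient of $t^{k+1}$ in $(1-t)^m (1-t)^{-m} = 1$ is zero, that is,
\[
\sum_{j=0}^{m-1} (-1)^j \binom{m}{j+1} a_{k-j} = a_{k+1}.
\]
So $\Delta_T$ acts on $\mathbb H_k$ as $a_{k+1}/a_k$, while $TT^*$ acts on $\mathbb H_{k+1}$ as $a_k/a_{k+1}$.
This proves (\ref{poly}) on $\mathbb H_{k+1}$ for every $k \geq 0$. On $\mathbb H_0$ both sides vanish.
\proofend

We can now prove the theorem of Eschmeier and Langend\"orfer. It is the equivalence of (i) and (iii) in the following statement.

\begin{thm} \label{main}
For a commuting row contraction $T \in L(H)^n$ which is regular at $z=0$, the following are equivalent:
\begin{enumerate}[{(i)}]
\item $(T^*T)^{-1} = \Big(\oplus \sum_{j=0}^{m-1} (-1)^j \binom{m}{j+1} \sigma_T^j(1_H)\Big)|{\rm Im}\,T^*$,
\item $(I-\sigma_T)^m(1_H)$ is the orthogonal projection onto ${\rm Ker}\,T^*$,
\item $T = T_0 \oplus T_1$ on an orthogonal sum $H = H_0 \oplus H_1$, where $T_0$ is a spherical coisometry and,
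      for some Hilbert space $\mathcal D$, the tuple $T_1$ is unitarily equivalent to $M_z \in L(H_m(\mathbb B,\mathcal D))^n$.
\end{enumerate}
\end{thm}

\proof
That (i) implies (ii) was shown before Lemma \ref{eigen}, and (iii) implies (i) by Lemma \ref{models}.

Assume (ii). Let $H_1$ be the reducing subspace from Theorem \ref{shift}, and put $H_0 = H \ominus H_1$ and
$T_0 = T|H_0$. It remains to show that $T_0T_0^* = 1_{H_0}$. Since $W \subset H_1$, restricting (\ref{defect}) to $H_0$ gives
$(I-\sigma_{T_0})^m(1_{H_0}) = 0$. For $h \in H_0$, the numbers $s_k = \langle \sigma_{T_0}^k(1_{H_0})h,h \rangle$
therefore satisfy
\[
\sum_{j=0}^m (-1)^j \binom{m}{j} s_{k+j}
= \big\langle \sigma_{T_0}^k\big((I-\sigma_{T_0})^m(1_{H_0})\big)h,h \big\rangle = 0 \qquad (k \geq 0).
\]
As its $m$th differences vanish, $s_k$ is a polynomial in $k$. Because $T_0$ is a row contraction and $\sigma_{T_0}$ preserves
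order, we have $0 \leq s_k \leq \|h\|^2$ for all $k$. Hence this polynomial is constant. In particular
$\langle T_0T_0^*h,h \rangle = s_1 = s_0 = \|h\|^2$.
\proofend

The same argument yields the criteria from \cite{EL} (Corollary 9) for the absence of the first summand.
As in that paper, they do not require $T$ to be a row contraction.

\begin{cor} \label{pure}
Let $T \in L(H)^n$ be a commuting tuple, regular at $z=0$, which satisfies {\rm (\ref{identity})} or merely {\rm (\ref{defect})}.
Then the orthogonal complement $H_0$ of the space $H_1$ from Theorem \ref{shift} is
\[
H_0 = \bigcap_{k=0}^\infty \sum_{|\alpha|=k} T^\alpha H,
\]
and the following are equivalent:
\begin{enumerate}[{(i)}]
\item $H_0 = \{0\}$,
\item $T$ is unitarily equivalent to one of the tuples $M_z \in L(H_m(\mathbb B,\mathcal D))^n$,
\item $\sigma_T^k(1_H) \rightarrow 0$ strongly as $k \rightarrow \infty$.
\end{enumerate}
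\end{cor}

\proof
The equation $(I-\sigma_{T_0})^m(1_{H_0}) = 0$ can be written as $\sigma_{T_0}(\Delta_{T_0}) = 1_{H_0}$.
Hence $\sum_i T_iH_0 = H_0$, and so
\[
\sum_{|\alpha|=k} T^\alpha H = H_0 \oplus \sum_{|\alpha|=k} T^\alpha H_1 \qquad (k \geq 0).
\]
The unitary $U$ carries the last summand into the functions that vanish to order at least $k$ at the origin.
This proves the formula for $H_0$.

By Theorem \ref{shift}, (i) implies (ii). The scalars in (\ref{diagonal}) lie in $[0,1]$, because
$a_k = \binom{m+k-1}{k}$ is nondecreasing, and they vanish for $j>k$. Thus (ii) implies (iii). If (iii) holds and $h \in H_0$,
then the polynomial $s_k$ from the preceding proof tends to zero, and so $\|h\|^2 = s_0 = 0$.
\proofend

For $m=1$, condition (ii) of Theorem \ref{main} says that the row operator $T$ is a partial isometry. This gives the
decomposition of regular partially isometric tuples into a spherical coisometry and a Drury--Arveson shift
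(\cite{EL}, Corollary 11).

We close with a remark on the regularity hypothesis. Lemma \ref{eigen}, Theorem \ref{shift} and the implication from (ii) to (iii) in
Theorem \ref{main} remain true if one only assumes that $W \cap \overline{R_z} = \{0\}$ for $z$ near $0$. Indeed, let
$E = R_{\overline{\lambda}}^{\perp} = \bigcap_i {\rm Ker}(T_i^* - \lambda_i)$. A vector in $W$ orthogonal to $PE$ lies in
the closure of $R_{\overline{\lambda}}$, so $PE$ is dense in $W$. The computation in Lemma \ref{eigen} shows that
$(1_H - A)^{-m}Px = x$ for all $x \in E$. Hence the lemma holds for $y \in PE$, and by continuity for all $y \in W$.
Some hypothesis of this kind is needed, since the zero tuple on $\mathbb C$ satisfies (ii) but not (iii).

\end{document}
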